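\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tX}{\tilde X}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\NW}{NW}

\title{A short proof that the KPZ fixed point characterizes\\ the directed landscape}
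\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Zhang characterized the directed landscape as the only coupling of the KPZ fixed point that is monotone, commutes with constants and has independent increments. We give a short proof of this theorem under the same hypotheses. The proof is a second-order Lindeberg exchange. Monotonicity transfers every estimate to the landscape itself, where one non-collision bound for three Brownian motions suffices.

The characterization among directed metrics follows when the KPZ fixed point marginals are prescribed from finite combinations of narrow wedges. When they are prescribed from single narrow wedges only, as in the original statement, we need one more hypothesis, such as metric composition. The original argument has a gap at this point, which we identify but do not close.
\end{abstract}

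\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Models in the KPZ universality class have two scaling limits. A single growing interface converges to the KPZ fixed point, a Markov process constructed by Matetski, Quastel and Remenik \cite{MQR}. The random geometry that drives the growth converges to the directed landscape, constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV}. Dauvergne and Zhang \cite{DZ} discovered that the law of the second object can be recovered from that of the first. The purpose of this paper is to simplify their argument.

\medskip
\noindent\textbf{The landscape as a coupling of growth processes.}
The directed landscape is a random continuous function $\cL$ on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$. Write $\cL_{s,t}(x,y)=\cL(x,s;y,t)$, and let $\diamond$ denote maximization over a shared variable. For example,
\[
f\diamond \cL_{s,t}(y)=\sup_x\,[f(x)+\cL_{s,t}(x,y)],\qquad f\diamond g=\sup_x\,[f(x)+g(x)].
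\]
The KPZ fixed point started from $f$ can be realized as $\fh_tf=f\diamond\cL_{0,t}$, with $\fh_0f=f$; see \cite{NQR}. Thus $\cL$ runs the KPZ fixed point from all initial conditions at once. The question is whether there is any other reasonable way to do so.

\subsection{Main results: characterization theorems}

The narrow wedge $\delta_x$ equals $0$ at $x$ and $-\infty$ elsewhere. Let $\NW$ be the countable set of functions $\max_{j\le k}(\delta_{x_j}+c_j)$ with $k\ge1$ and $x_j,c_j\in\Q$. The first theorem is the coupling form of the characterization, \cite[Theorem 1.3]{DZ}, at full strength.

\begin{theorem}\label{T:coupling}
For rational $s\le t$, let $\cK_{s,t}$ be a random map from $\NW$ to the upper semicontinuous functions on $\R$. Assume the following for all $f,g\in\NW$ and all rational times.
\begin{enumerate}[nosep]
\item (Marginals) $\cK_{s,t}f$ has the law of $\fh_{t-s}f$.
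\item (Independence) Maps attached to disjoint time intervals are independent.
\item (Monotonicity) If $s\le u<t$ and $g\le\cK_{s,u}f$, then $\cK_{u,t}g\le\cK_{s,t}f$.
\item (Constants) $\cK_{s,t}(f+c)=\cK_{s,t}f+c$ for $s<t$ and $c\in\Q$.
\end{enumerate}
Then there is a directed landscape $\cL$ such that almost surely $\cK_{s,t}f=f\diamond\cL_{s,t}$ for all rational $s<t$ and all $f\in\NW$. If the functions $\cK_{s,t}f$ are defined only on $\Q$, and the hypotheses are read on $\Q$, then the conclusion holds on $\Q$.
\end{theorem}

The second theorem is the metric form. Put $\Q^4_\uparrow=\Q^4\cap\R^4_\uparrow$. A random function $\cM:\Q^4_\uparrow\to\R$ is a \textbf{directed metric with independent increments} if $\cM_{s,u}\diamond\cM_{u,t}\le\cM_{s,t}$ for $s<u<t$, and $\cM_{t_0,t_1},\dots,\cM_{t_{k-1},t_k}$ are independent for $t_0<\dots<t_k$. It has \textbf{narrow wedge marginals} if $\cM(p;\cdot)\eqd\cL(p;\cdot)$ for each $p\in\Q^2$. In these definitions and the next theorem, all variables are rational.

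\begin{theorem}\label{T:metric}
A directed metric $\cM$ with independent increments extends continuously to a directed landscape under any one of the following conditions.
\begin{enumerate}[nosep,label=(\alph*)]
\item $f\diamond\cM_{s,t}\eqd\fh_{t-s}f$ for all $f\in\NW$ and $s<t$.
\item $\cM$ has narrow wedge marginals, and $\cM_{s,u}\diamond\cM_{u,t}=\cM_{s,t}$ for all $s<u<t$.
\item $\cM$ has narrow wedge marginals, and $\cM_{s,t}(\cdot,y)\eqd\cL_{s,t}(\cdot,y)$ for all $y$ and $s<t$.
\end{enumerate}
\end{theorem}

\begin{remark}[What is not proved here]\label{R:gap}
In \cite[Theorem 1.1]{DZ}, the conclusion of Theorem \ref{T:metric} is asserted under narrow wedge marginals alone. \emph{We do not prove that statement}, and we believe that the proof given for it is incomplete.

The problem is in \cite[Lemma 3.2]{DZ}. There the random functions $U=\cM_{s,t}\diamond f$ and $V=\fh_{t-s}f$ are shown to have the same one-point laws and to satisfy $\P(U\le u)\ge\P(V\le u)$ for all finite-dimensional thresholds $u$. The inequality is then read as stochastic domination, and $U\eqd V$ is deduced. But an ordering of joint distribution functions is weaker than stochastic domination. If $\xi,\xi'$ are independent standard normals, then $U=(\xi,\xi)$ and $V=(\xi,\xi')$ have both properties and different laws.

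The extra hypothesis in (c) is the case $f=\delta_y$ of that lemma, so Theorem \ref{T:metric} recovers everything that the rest of the proof in \cite{DZ} yields. Condition (a) is the form of the hypothesis that the same authors use in half-space \cite{DZhalf}. We do not know whether narrow wedge marginals alone suffice. In \cite{DZ} the coupling form is deduced from the metric form. Our proof of Theorem \ref{T:coupling} is direct and avoids this step.
\end{remark}

\subsection{Outline of the paper and of the proof}

Section \ref{S:prelim} collects the known facts that we use. Section \ref{S:main} proves Theorem \ref{T:coupling}, except for one estimate, which is proved in Section \ref{S:slice}. Section \ref{S:metric} deduces Theorem \ref{T:metric}.

Evolve $k$ profiles with $\cL$ up to some time and with $\cK$ afterwards, and record one final height of each. Call the resulting vector $X$. We show that moving the switching time across a slice of duration $r$ changes $\E\phi(X)$ by $o(r)$, for smooth $\phi$.

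We are told only that the slice acts with the correct law on any \emph{one} profile, and we use this twice. First, the law of each coordinate $X_i$ does not depend on whether the slice comes from $\cK$ or $\cL$. Second, form a vector $\tX$ by giving every profile, during the slice, the height increment of one reference profile. The \emph{joint} law of $\tX$ does not depend on the slice either. When we expand $\phi(X)-\phi(\tX)$, the linear term is therefore the same for both slices. What remains is $|X-\tX|$ times the size $r^{1/3}$ of a height increment.

Now $X_i-\tX_i$ is also of size at most $r^{1/3}$. It is negligible unless a near-optimal path passes close to a place where the $i$th profile minus the reference profile is not locally constant. That has probability about $r^{2/3}$. The total error is about $r^{4/3}$, which leaves room for crude estimates throughout.

\medskip
\noindent\textbf{Relation to earlier work.}
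The only earlier proofs of such a characterization that we know are those of \cite{DZ} and its half-space adaptation \cite{DZhalf}. From \cite{DZ} we take the exchange of time slices, the use of stationary initial data and their removal by a Cameron--Martin shift, the estimate by three non-colliding Brownian motions (Lemmas 4.2 and 4.3 there), and the conditioning on an Airy profile in Section \ref{S:metric}. All the steps of this kind that we need are proved below.

In \cite{DZ} the two slices are coupled and compared in Wasserstein distance. This forgoes one factor of $r^{1/3}$, so the bound $r^{2/3}$ just fails to suffice. The missing gain comes from gluing the $k$ profiles into one initial condition and from a multiscale estimate for Brownian motion conditioned on a rare event (Section 3.3 and Lemmas 4.4 and 4.5 there). The vector $\tX$ and the cancellation of the linear term remove both steps. Lemma \ref{L:compare} below removes the need to prove continuity, a shape theorem or a variational formula for the unknown coupling. We also use only two lines of the stationary horizon, at the price of invoking Burke's theorem.

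Cancelling low-order Taylor terms is the idea of Lindeberg \cite{Lin}, and Tsai \cite{Tsai} exchanges time slices to characterize the stochastic heat flow by its moments. Lemma \ref{L:compare} is modelled on the lemma of Crandall and Tartar \cite{CT} on order-preserving maps. The recent preprint \cite{Det}, which we know only by its title, appears to concern the related question of recovering the landscape from one realization of the fixed point. It is not used here.

\section{Preliminaries}\label{S:prelim}

Brownian motions are two-sided, vanish at $0$ and have variance $2$ per unit length. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

\subsection{The directed landscape}

We use four facts about $\cL$. The last is needed only in Section \ref{S:metric}.
\begin{enumerate}[label=(L\arabic*)]
\item \cite[Definition 10.1, Lemma 10.2]{DOV} Increments over non-overlapping time intervals are independent, and $\cL_{s,t}=\cL_{s,u}\diamond\cL_{u,t}$ for $s<u<t$. The law of $\cL$ is invariant under translations of space and time, and $q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)\eqd\cL(x,s;y,t)$ as processes, for $q>0$. Both $\cL_{0,1}(0,\cdot)$ and $\cL_{0,1}(\cdot,0)$ have the law of the parabolic Airy$_2$ process $\cA$, and $\cA(x)+x^2$ is stationary.
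\item \cite[Corollary 10.7]{DOV} For each bounded time interval there is a random variable $R$ with all moments finite such that, for all $s<t$ in that interval and all $x,y$,
\[
\big|\cL_{s,t}(x,y)+(x-y)^2/(t-s)\big|\le R(1+|x|+|y|).
\]
\item \cite[Corollary 1.3]{Dau} On any compact interval, the law of the increments of $\cA$ has a bounded density with respect to that of the increments of Brownian motion.
\item \cite{CH} The process $\cA$ can be coupled with a continuous function $\cA_2<\cA$ so that, given $\cA_2$ and the values of $\cA$ outside an interval $(a,b)$, the restriction $\cA|_{[a,b]}$ is a Brownian bridge conditioned to stay above $\cA_2$.
\end{enumerate}

\begin{lemma}\label{L:short}
Let $f$ be a Brownian motion with drift in $[0,1]$, independent of $\cL$. Let $0<r\le1$ and let $J$ be an interval of length $r^{2/3}$. Put $\Gamma=f\diamond\cL_{0,r}-f$, and let $\Lambda$ be the supremum of $|z-w|$ over $w\in J$ and maximizers $z$ of $f+\cL_{0,r}(\cdot,w)$. Then for every $q\ge1$,
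\[
\big\|\sup\nolimits_J|\Gamma|\big\|_q\le C_qr^{1/3},\qquad\|\Lambda\|_q\le C_qr^{2/3}.
\]
\end{lemma}

\begin{proof}
Translation and scaling reduce this to $r=1$ and $J=[0,1]$, and keep the drift in $[0,1]$. By (L2) and the linear growth of Brownian motion, there is $R\ge1$ with all moments bounded uniformly in the drift such that
\[
|f(z)-f(w)+\cL_{0,1}(z,w)+(z-w)^2|\le R(1+|z-w|),\qquad w\in J,\ z\in\R.
\]
Comparison with $z=w$ gives $\Lambda\le2R$, and hence $\sup_J|\Gamma|\le3R^2$.
\end{proof}

\subsection{Two lines of the stationary horizon}

Let $B_0,B_1$ be independent Brownian motions with drifts $0$ and $1$, and define
\begin{equation}\label{E:pair}
W(x)=\sup_{z\le x}\,[B_1(z)-B_0(z)],\qquad f_0=B_0,\qquad f_1=B_0+W,\qquad D=B_1-W.
\end{equation}
We use three facts about Brownian motion.
\begin{enumerate}[label=(B\arabic*)]
\item \cite[Theorem 2.1]{BSS} If $\cL$ is independent of $(B_0,B_1)$ and $s>0$, then the increments of $(f_0\diamond\cL_{0,s},f_1\diamond\cL_{0,s})$ have the same joint law as those of $(f_0,f_1)$.
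\item (Burke's theorem, \cite[Theorem 4]{OY}) The increments of $D$ and $f_1$ are those of independent Brownian motions with drifts $0$ and $1$.
\item Fix $m$. Independent driftless Brownian motions started from $x_1<\dots<x_m$ in $[-1,1]$ stay ordered during $[0,1]$ with probability at most $C\prod_{i<j}(x_j-x_i)$.
\end{enumerate}
For (B3), the formula of \cite{KM} writes the probability as $\int_{y_1<\dots<y_m}\det[p(x_i,y_j)]\,dy$, where $p$ is the heat kernel. This is an entire antisymmetric function of $x$, so it is divisible by the product.

The process $D$ detects where $f_1-f_0=W$ increases. We have $f_1-D=2W-(B_1-B_0)\ge W$, with equality where $W=B_1-B_0$. Every closed interval on which $W$ is not constant contains such a point. Since $W$ is nondecreasing,
\begin{equation}\label{E:record}
f_1-f_0\text{ is not constant on }J\quad\Longrightarrow\quad\text{some }z_*\in J\text{ minimizes }f_1-D\text{ on }[z_*,\infty).
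\end{equation}

\section{The characterization: proof of Theorem \ref{T:coupling}}\label{S:main}

Under the law of $\fh_{t-s}f$ with $s<t$, functions are almost surely continuous. It is therefore enough to prove the version of the theorem on $\Q$. From now on times are rational, functions are restricted to $\Q$, and the suprema in $\diamond$ run over $\Q$. For continuous functions this changes nothing, and we identify such functions with their extensions to $\R$. We often use that if $U\le V$ and $U\eqd V$, then $U=V$ almost surely.

\subsection{General initial conditions and a comparison lemma}

Call $f:\Q\to\R\cup\{-\infty\}$ \textbf{admissible} if $f\not\equiv-\infty$ and $f(x)\le C(1+|x|)$ for some $C$. By (L2), $f\diamond\cL_{s,t}$ is then almost surely admissible and its values have finite moments. For admissible $f$ and $s<t$, set
\[
\cK_{s,t}f=\sup\{\cK_{s,t}g:g\in\NW,\ g\le f\}.
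\]
This is jointly measurable in $f$ and the randomness. It extends the original map, because condition 3 with $u=s$ says that $\cK_{s,t}$ preserves order on $\NW$. The extension also preserves order. It commutes with rational constants, and hence with real ones.

\begin{lemma}\label{L:flow}
Let $f$ be admissible and $s<u<t$.
\begin{enumerate}[nosep,label=(\roman*)]
\item $\cK_{s,t}f\eqd f\diamond\cL_{s,t}$.
\item Maps attached to intervals that overlap only at endpoints are independent.
\item Almost surely, $\cK_{u,t}\cK_{s,u}f=\cK_{s,t}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the elements of $\NW$ below $f$, and let $g_n\in\NW$ be the maximum of the first $n$. Then $\cK_{s,t}g_n\uparrow\cK_{s,t}f$ and $g_n\diamond\cL_{s,t}\uparrow f\diamond\cL_{s,t}$, which gives (i).

For (ii), fix $g\in\NW$ and a rational $\gamma>0$, and let $s'\downarrow s$. With probability tending to one, $g-\gamma\le\cK_{s,s'}g$, and then $\cK_{s',t}g-\gamma\le\cK_{s,t}g$. Also $\cK_{s',t}g(y)\to\cK_{s,t}g(y)$ in law. Together these force convergence in probability. So (ii) follows from condition 2 by shortening the intervals slightly.

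By condition 3, $\cK_{u,t}\cK_{s,u}g_n\le\cK_{s,t}g_n$. The two sides have the same law by (i), (ii) and (L1), so they are equal. Hence $\cK_{u,t}\cK_{s,u}f\ge\sup_n\cK_{s,t}g_n=\cK_{s,t}f$. Again the two sides have the same law, which proves (iii).
\end{proof}

The next lemma says that no monotone coupling separates two initial conditions more than the landscape does.

\begin{lemma}\label{L:compare}
Let $f,g$ be admissible. Let $\psi$ be admissible and equal to $-\infty$ outside a bounded set. Then for $p\ge1$ and $s<t$,
\[
\E\,\big|(\cK_{s,t}f)\diamond\psi-(\cK_{s,t}g)\diamond\psi\big|^p\le\E\,\big|f\diamond\cL_{s,t}\diamond\psi-g\diamond\cL_{s,t}\diamond\psi\big|^p.
\]
\end{lemma}

\begin{proof}
Put $Tf=(\cK_{s,t}f)\diamond\psi$ and $T'f=f\diamond\cL_{s,t}\diamond\psi$. For each admissible $f$, these variables have the same law, and they are integrable by (L2). For $c\in\R$,
\[
(Tf-Tg-c)_+=Tf\vee T(g+c)-T(g+c)\le T\big(f\vee(g+c)\big)-T(g+c).
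\]
For $T'$ this holds with equality, and the right side has the same mean for $T$ and $T'$. Therefore $\E(Tf-Tg-c)_+\le\E(T'f-T'g-c)_+$. Take $c=0$ if $p=1$, and integrate against $p(p-1)c^{p-2}\,dc$ on $(0,\infty)$ if $p>1$. Then add the same bound with $f$ and $g$ interchanged.
\end{proof}

\subsection{The exchange}

We work on the time interval $[0,1]$. On any other rational interval only the constants change. Fix $y_1,\dots,y_k\in\Q$. Let $B=(B_0,\dots,B_k)$ be independent Brownian motions, where $B_0$ has drift $0$ and the others have drift $1$. Take $B$, $\cK$ and $\cL$ independent, and define
\begin{equation}\label{E:fi}
f_0=B_0,\qquad f_i(x)=B_0(x)+\sup_{z\le x}\,[B_i(z)-B_0(z)],\quad 1\le i\le k.
\end{equation}
Each pair $(f_0,f_i)$ has the law of the pair in \eqref{E:pair}.

\begin{prop}\label{P:stationary}
Given $B$, the vectors $(\cK_{0,1}f_i(y_i))_{i=1}^k$ and $(f_i\diamond\cL_{0,1}(y_i))_{i=1}^k$ almost surely have the same conditional law.
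\end{prop}

Fix a rational $\theta\in(0,1)$ and times $0\le s<t\le1-\theta$, and put $r=t-s$. Let $H_i=f_i\diamond\cL_{0,s}$, with $H_i=f_i$ if $s=0$. Let $K$ be either of the two maps
\[
h\mapsto\cK_{s,t}h,\qquad h\mapsto h\diamond\cL_{s,t}.
\]
For $1\le i\le k$, define
\[
X_i=\cK_{t,1}(KH_i)(y_i),\qquad\tX_i=\cK_{t,1}(H_i+KH_0-H_0)(y_i),\qquad Y_i=\cK_{t,1}H_i(y_i).
\]
Thus $X_i$ uses the slice, $Y_i$ skips it, and $\tX_i$ borrows the height increment of $H_0$. The following estimate is proved in Section \ref{S:slice}.

\begin{prop}\label{P:slice}
For both choices of $K$, all $i$ and all small enough $r$,
\[
\|X_i-Y_i\|_4+\|\tX_i-Y_i\|_4\le Cr^{0.33},\qquad\|X_i-\tX_i\|_{4/3}\le Cr^{0.7}.
\]
The constant $C$ and the range of $r$ depend only on $\theta$ and $y_1,\dots,y_k$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{P:stationary}]
Let $V^t_i=\cK_{t,1}(f_i\diamond\cL_{0,t})(y_i)$ for $0<t<1$, and let $V^0$ and $V^1$ be the two vectors in the proposition. By Lemma \ref{L:flow}(iii) and (L1), the two choices of $K$ give $X=V^s$ and $X=V^t$.

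Let $\phi(v)=\exp(\mathrm i\lambda\cdot v)$ with $\lambda\in\Q^k$. Since $\nabla\phi$ is Lipschitz,
\begin{equation}\label{E:taylor}
\phi(X)=\phi(\tX)+\nabla\phi(Y)\cdot(X-\tX)+O\Big(|X-\tX|\,\big(|X-Y|+|\tX-Y|\big)\Big).
\end{equation}
Condition on $\cO=\sigma(B,\cL_{0,s},\cK_{t,1})$. This fixes $Y$ and all the $H_i$, and both choices of $K$ are independent of $\cO$. The whole vector $\tX$ is now a function of the single profile $KH_0$, and each coordinate $X_i$ is a function of the single profile $KH_i$. By Lemma \ref{L:flow}(i), the first two terms on the right of \eqref{E:taylor} have the same conditional mean for both choices of $K$. H\"older's inequality and Proposition \ref{P:slice} bound the last term, and so
\[
\E\,\Big|\E\big[\phi(V^s)-\phi(V^t)\mid B\big]\Big|\le Cr^{1.03}.
\]
Divide $[0,1-\theta]$ into $n$ equal slices, sum, and let $n\to\infty$. This gives $\E[\phi(V^0)\mid B]=\E[\phi(V^{1-\theta})\mid B]$.

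Finally, $V^{1-\theta}_i$ and $V^1_i$ each differ from $f_i\diamond\cL_{0,1-\theta}(y_i)$ by $O(\theta^{1/3})$ in $L^1$. This follows from (B1), (B2) and Lemmas \ref{L:short} and \ref{L:flow}(i). Letting $\theta\to0$ shows that $V^0$ and $V^1$ have the same conditional characteristic function.
\end{proof}

\subsection{From stationary data to narrow wedges}

Define $\cM(x,s;y,t)=\cK_{s,t}\delta_x(y)$ on $\Q^4_\uparrow$.

\begin{prop}\label{P:sheet}
For all $s<t$, we have $\cM_{s,t}\eqd\cL_{s,t}$ as functions on $\Q^2$.
\end{prop}

\begin{proof}
As before, take $[s,t]=[0,1]$. Fix $x_i,y_i\in\Q$ for $1\le i\le k$. Let $\varphi_0(x)=-\arctan x$, and $\varphi_i(x)=-\min(|x-x_i|,1)$ for $i\ge1$. These functions have square-integrable derivatives, and adding a constant to $B_i$, $i\ge1$, only adds that constant to $f_i$. By the Cameron--Martin theorem, we can therefore fix a realization $b$ of $B$ such that, for every integer $n\ge0$, the functions $f_i^n$ built from $b+n\varphi$ by \eqref{E:fi} are admissible and satisfy
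\begin{equation}\label{E:shifted}
\big(\cK_{0,1}f^n_i(y_i)\big)_{i=1}^k\eqd\big(f^n_i\diamond\cL_{0,1}(y_i)\big)_{i=1}^k.
\end{equation}
Explicitly,
\[
f_i^n\diamond\cL_{0,1}(y_i)=\sup_{z\le x}\big[b_i(z)+b_0(x)-b_0(z)+\cL_{0,1}(x,y_i)-n\Psi_i(z,x)\big],
\]
where $\Psi_i(z,x)=\min(|z-x_i|,1)+\arctan x-\arctan z$. On $\{z\le x\}$, the penalty $\Psi_i$ is nonnegative, vanishes at $(x_i,x_i)$, and is bounded away from zero outside any neighbourhood of that point. The rest of the bracket is continuous and bounded above. So the supremum decreases to $b_i(x_i)+\cL_{0,1}(x_i,y_i)$, almost surely and in $L^1$.

Apply Lemma \ref{L:compare} with $f=f_i^n$, $g=\delta_{x_i}+b_i(x_i)$, $\psi=\delta_{y_i}$ and $p=1$. It shows that $\cK_{0,1}f_i^n(y_i)\to b_i(x_i)+\cM_{0,1}(x_i,y_i)$ in $L^1$. Now let $n\to\infty$ in \eqref{E:shifted} and subtract the constants $b_i(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coupling}]
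For $g\in\NW$, conditions 3 and 4 give $\cK_{s,t}g\ge g\diamond\cM_{s,t}$. The two sides have the same law by Proposition \ref{P:sheet}, so they are equal. Taking suprema, almost surely $\cK_{s,t}f=f\diamond\cM_{s,t}$ for all admissible $f$. Lemma \ref{L:flow}(iii) with $f=\delta_x$ now reads $\cM_{s,t}=\cM_{s,u}\diamond\cM_{u,t}$.

Given times $t_0<\dots<t_m$, all the $\cM_{t_i,t_j}$ are thus compositions of the consecutive increments. These are independent by Lemma \ref{L:flow}(ii), and each has the law of the corresponding increment of $\cL$. Hence $\cM\eqd\cL|_{\Q^4_\uparrow}$, and the continuous extension of $\cM$ is the required landscape.
\end{proof}

\section{The one-slice estimate: proof of Proposition \ref{P:slice}}\label{S:slice}

Fix $i$ and drop it from the notation, writing $H=H_i$, $F=H_0$ and $y=y_i$. Subtracting constants from $H$ and $F$ does not change the differences that we must bound. So by (B1) we may assume that $(F,H)=(f_0,f_1-f_1(0))$, with $f_0,f_1,D$ as in \eqref{E:pair}.

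Apply Lemma \ref{L:compare} to $\cK_{t,1}$ with $\psi=\delta_y$, conditionally on $(H,F,K)$. It allows us to replace the map $h\mapsto\cK_{t,1}h(y)$ by $h\mapsto h\diamond G$, where $G$ is a copy of $\cL_{t,1}(\cdot,y)$ independent of everything else. We may therefore redefine
\[
X=\sup(S+\Gamma),\qquad\tX=\sup(S+\tG),\qquad Y=\sup S,
\]
where
\[
S=H+G,\qquad\Gamma=KH-H,\qquad\tG=KF-F.
\]
By (B2) and Lemma \ref{L:flow}(i), each of $\Gamma$ and $\tG$ has a law covered by Lemma \ref{L:short}. Constants below may depend on $\theta$ and $y$. An event is \textbf{overwhelming} if its probability is $1-O(r^m)$ for every $m$.

\begin{lemma}\label{L:size}
There is a random $R\ge1$, with every moment bounded uniformly in $s$ and $t$, such that
\[
|\Gamma(w)|+|\tG(w)|\le Rr^{0.33}(1+|w|),\qquad w\in\R,
\]
and the suprema defining $X,\tX,Y$ are attained in $[-4R,4R]$. In particular, $|X-Y|$ and $|\tX-Y|$ are at most $5R^2r^{0.33}$.
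\end{lemma}

\begin{proof}
Cover $\R$ by intervals of length $r^{2/3}$. For $q\ge200$, Lemma \ref{L:short} gives
\[
\E\sup_w\Big(\frac{|\Gamma(w)|}{1+|w|}\Big)^q\le C_q\sum_{j\in\Z}\frac{r^{q/3}}{(1+|j|r^{2/3})^q}\le C_qr^{(q-2)/3}\le C_qr^{0.33q},
\]
and likewise for $\tG$. This proves the first bound. By (L2), we can enlarge $R$ so that also $|S(w)+w^2/(1-t)|\le R(1+|w|)$. Then each of $S$, $S+\Gamma$ and $S+\tG$ is at most $2R(1+|w|)-w^2$ at $w$, and at least $-2R$ at $0$. This locates the maximizers.
\end{proof}

Fix scales for height, for space and for truncation:
\[
\eta=r^{0.31},\qquad\ep=r^{0.63},\qquad N=r^{-0.01}.
\]
A \textbf{cell} is an interval $I=[j\ep,(j+1)\ep]$, $j\in\Z$, that meets $[-N,N]$. There are at most $Cr^{-0.64}$ cells. Let $I^+$ be the closed $\ep$-neighbourhood of $I$. Call $I$ \textbf{calm} if $H-F$ is constant on $I^+$, and \textbf{competitive} if $\sup_IS\ge Y-2\eta$. Put $X_I=\sup_I(S+\Gamma)$ and $\tX_I=\sup_I(S+\tG)$.

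\begin{lemma}\label{L:calm}
The event that $|X_I-\tX_I|\le r$ for every calm cell $I$ is overwhelming.
\end{lemma}

\begin{proof}
By Markov's inequality and a union bound, it suffices to show that, uniformly over cells,
\begin{equation}\label{E:calm}
\E\big[|X_I-\tX_I|\,\mathbf 1(I\text{ is calm})\big]=O(r^m)\qquad\text{for every }m.
\end{equation}
Condition on $(H,F,G)$, and suppose that $H-F=c$ on $I^+$. Let $\psi$ equal $G$ on $I$ and $-\infty$ elsewhere. Then $X_I=(KH)\diamond\psi$ and $\tX_I=(K(F+c))\diamond\psi$. By Lemma \ref{L:compare}, we need only prove \eqref{E:calm} for $Kh=h\diamond\cL_{s,t}$.

In that case, since $\ep/r^{2/3}$ is a negative power of $r$, Lemma \ref{L:short} shows that the following event is overwhelming: for all $w\in I$, the suprema defining $KH(w)$ and $KF(w)$ are attained in $I^+$. If this happens and $I$ is calm, then $\Gamma=\tG$ on $I$, so $X_I=\tX_I$. In all cases $|X_I-\tX_I|\le CRN$ by Lemma \ref{L:size}. Cauchy--Schwarz gives \eqref{E:calm}.
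\end{proof}

\begin{lemma}\label{L:bad}
Let $\cE$ be the event that some cell is competitive and not calm. Then $\P(\cE)\le Cr^{0.55}$.
\end{lemma}

\begin{proof}
Fix a cell $I$ with left endpoint $z$. Write $\bar H(u)=H(z+u)-H(z)$, and define $\bar D$ and $\bar G$ in the same way. These three processes are independent. By (B2), $\bar D$ and $\bar H$ are Brownian motions with drifts $0$ and $1$. By (L1), $\bar G$ has the law of
\[
u\mapsto\tau^{1/3}\big[\cA(\tau^{-2/3}u)-\cA(0)\big]-2(z-y)u/\tau,\qquad\tau=1-t\in[\theta,1].
\]
So by (L3), the law of $\bar G$ on $[-1,1]$ has density at most $C$ with respect to a Brownian motion whose drift is $O(N)$. Since $\sqrt\ep=r^{0.315}$, the event that each of $H,D,G$ oscillates by at most $\eta$ on $I^+$ is overwhelming. Assume that it holds.

If $I$ is competitive, then $S\le S(z)+4\eta$ everywhere. If $I$ is not calm, then \eqref{E:record} with $J=I^+$ gives $H-D\ge(H-D)(z)-2\eta$ on $[z,\infty)$. If both happen, then
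\begin{equation}\label{E:order}
\bar D-2\eta\le\bar H\le4\eta-\bar G\quad\text{on }[0,1],\qquad\qquad\bar H\le4\eta-\bar G\quad\text{on }[-1,0].
\end{equation}
To bound the probability of \eqref{E:order}, replace $\bar G$ by the Brownian motion above, at the cost of a constant factor. Keep only the constraints on $[-N^{-2},N^{-2}]$, and rescale this interval to $[-1,1]$. The drifts become bounded, and $\eta$ becomes $N\eta=r^{0.3}$.

Without the drifts, (B3) would bound the probability by $C(N\eta)^3$ on the right of $0$ and by $CN\eta$ on the left. The two sides are independent, so the total would be $Cr^{1.2}$. The Cameron--Martin density that restores the drifts has all moments bounded. By H\"older's inequality, \eqref{E:order} therefore has probability at most $Cr^{1.19}$. Summing over the $Cr^{-0.64}$ cells finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slice}]
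The first bound follows from Lemma \ref{L:size}. For the second, work on the overwhelming event where $R\le r^{-0.005}$ and the conclusion of Lemma \ref{L:calm} holds. For small $r$, the three suprema are then attained in cells, and $|\Gamma|,|\tG|\le\eta$ on every cell. So $X$ and $\tX$ are within $\eta$ of $Y$.

Let $I$ be a cell with $X=X_I$. Then $\sup_IS\ge X-\eta\ge Y-2\eta$, so $I$ is competitive. Off $\cE$ it is also calm, and $X=X_I\le\tX_I+r\le\tX+r$. The same argument applies with $X$ and $\tX$ interchanged. Thus
\[
|X-\tX|\le r+2\eta\,\mathbf 1_{\cE}
\]
on an overwhelming event. Off this event we use $|X-\tX|\le10R^2$ and H\"older's inequality. By Lemma \ref{L:bad},
\[
\|X-\tX\|_{4/3}\le Cr+2\eta\,\P(\cE)^{3/4}\le Cr^{0.31+0.4125}\le Cr^{0.7}.\qedhere
\]
\end{proof}

\section{Metric versions of the characterization}\label{S:metric}

We now prove Theorem \ref{T:metric}. Write $U\preceq V$ if every finite-dimensional marginal of $U$ is stochastically dominated by that of $V$, in the sense that the two can be coupled with $U\le V$.

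\begin{lemma}\label{L:wedge}
Let $\cM$ be a directed metric with independent increments and narrow wedge marginals. Then $f\diamond\cM_{s,t}\preceq f\diamond\cL_{s,t}$ for all $f\in\NW$ and $s<t$. Under condition (b) of Theorem \ref{T:metric}, the two sides have the same law.
\end{lemma}

\begin{proof}
Write $M=\cM_{s,t}$ and $L=\cL_{s,t}$. Let $A=\cM_{s-1,s}(0,\cdot)$ and $A'=\cM_{s-1,t}(0,\cdot)$. Then $A\eqd\cA$, and given $A=a$, the function $A'$ has the law of $a\diamond L$. Moreover, $M$ is independent of $A$ and $A\diamond M\le A'$, with equality under (b). So for almost every sample $a$ of $\cA$,
\begin{equation}\label{E:dom}
a\diamond M\preceq a\diamond L,\qquad\text{with equality in law under (b)}.
\end{equation}
Let $\varphi\ge0$ be piecewise linear and compactly supported, with rational corners. Adding $\varphi$ keeps $\cA$ above $\cA_2$. So by (L4) and the Cameron--Martin theorem, the law of $\cA+\varphi$ is absolutely continuous with respect to that of $\cA$. We can thus fix a continuous function $a$, bounded above, such that \eqref{E:dom} holds for $a+\varphi+c$, for all such $\varphi$ and all constants $c$.

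Let $f=\max_j(\delta_{x_j}+c_j)$ with distinct $x_j$. Choose rationals $q_{n,j}\to c_j-a(x_j)$, and set
\[
f_n(x)=a(x)-n+\sum_j(n+q_{n,j})\,(1-n|x-x_j|)_+.
\]
For large $n$, \eqref{E:dom} holds for $f_n$. Within distance $1/n$ of $x_j$ we have $f_n\le a+q_{n,j}$, with equality at $x_j$. Elsewhere $f_n=a-n$. Since $a\diamond M$ is finite by \eqref{E:dom}, it follows that $f_n\diamond M\to f\diamond M^*$ pointwise, where
\[
M^*(x,y)=\lim_{\gamma\downarrow0}\ \sup_{|x'-x|\le\gamma}M(x',y)\ge M(x,y).
\]
In the same way $f_n\diamond L\to f\diamond L$. Hence $f\diamond M^*\preceq f\diamond L$, with equality in law under (b). The case $f=\delta_x$ gives $M(x,y)\le M^*(x,y)\preceq L(x,y)\eqd M(x,y)$. So $M^*=M$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:metric}]
Under (a), put $\cK_{s,t}f=f\diamond\cM_{s,t}$ for $s<t$, and $\cK_{s,s}f=f$. These maps satisfy the hypotheses of Theorem \ref{T:coupling} on $\Q$, with condition 3 coming from the triangle inequality. The conclusion of that theorem for $f=\delta_x$ says that $\cM$ is the restriction of a directed landscape.

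Condition (b) implies (a) by Lemma \ref{L:wedge}. Under (c), the functions $f\diamond\cM_{s,t}$ and $f\diamond\cL_{s,t}$ have the same one-point laws. By Lemma \ref{L:wedge}, their values on any finite set can be coupled so that the first is below the second. In this coupling they are equal, so (a) holds again.
\end{proof}

\end{document}
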